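# How Low Can the Left-Right Scale Be with Warm Dark Matter?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the lightest right-handed neutrino as thermal warm dark matter in the minimal left-right symmetric model. We prove an upper bound on the entropy released by any collection of decaying relics. It is additive over species, requires no sudden decay approximation, and is within 2% of the known single-particle result. Combined with the unavoidable $W_R$ decays and the see-saw formula, it gives $M_{W_R}\gtrsim3$ PeV for any flavour structure and spectrum of the heavy neutrinos, and $M_{W_R}\gtrsim6$ PeV for normal ordering of the light ones. Without the large scale structure constraint, the limits are 1.5 and 2.7 PeV. Explicit solutions come within about 30% of the stronger pair. With parity as the left-right symmetry, dark matter stability also constrains the strong CP phase.

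## Introduction

Left-right (LR) symmetric theories [1] trace the small neutrino masses to the spontaneous breaking of parity [2]. They require three right-handed (RH) neutrinos, and the lightest, $N_1$, can be a keV warm dark matter (DM) candidate. Its gauge interactions make it too abundant [3], so it has to be diluted by entropy from late decays [4]. The two heavier neutrinos can do this, provided the LR scale is high enough.

The question is how high. Bezrukov, Hettmansperger and Lindner [5] found $M_{W_R}\gtrsim10$–$16$ TeV. Nemevšek, Senjanović and Zhang [6, 7] pointed out a window near 5 TeV for a DM mass of 0.5 keV. It relies on two diluters, a special flavour pattern and the QCD phase transition. Dror, Dunsky, Hall and Harigaya [8] did not confirm the window with updated constraints, and obtained an LR scale above $10^6$ GeV. Nemevšek and Zhang then showed that large scale structure restricts decays of the diluter into DM [9]. Their survey of dilution scenarios [10] places the scale above a PeV, which to our knowledge is the best limit at present.

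These limits treat diluters and decay modes case by case, using formulae for a single dominating particle. Even the coefficient in those formulae varies between 1.43 and 2.10 with the analytic approximation [11]. The history of the TeV window shows that a special spectrum can evade a generic estimate, so one would like a limit that holds for all of them.

We derive such a limit here. The idea is to follow the entropy the universe *would* have if all its energy were thermalised. This quantity grows only through the rest masses of decoupled particles, at a rate that can be bounded without solving for the expansion. Each diluter then contributes a separate term, and the optimisation over masses, lifetimes and mixings can be done by hand.

Our limit is three to six times the PeV scale of [10]. Much of this numerical gain comes from using the hadronic nucleosynthesis constraint, as was done in [8]. The new results are the entropy inequality, the validity of the limit over the whole neutrino parameter space, its dependence on the mass ordering, and the demonstration that it is nearly optimal.

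## The minimal left-right symmetric model

The gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with a discrete LR symmetry that is either parity or charge conjugation. The scalars are a bidoublet and two triplets, the latter with vevs $v_{L,R}$. We write $M_{W_R}=g\,v_R$, with $g\simeq0.60$ at the PeV scale. The charged current is

$$
\mathcal L_{CC}=\frac{g}{\sqrt2}W_R^\mu\left(\overline N_R\mathbf V_\ell^{R\dagger}\gamma_\mu\ell_R+\bar u_R\mathbf V_q^R\gamma_\mu d_R\right)+\text{h.c.}
\tag{1}
$$

The quark mixing is close in magnitude to the CKM matrix. The lepton mixing $\mathbf V_\ell^R$ is left arbitrary, and the masses of the $N_i$ are $m_1\ll m_2\le m_3$.

Up to complex conjugations that depend on the choice of LR symmetry, the light neutrino mass matrix is

$$
M_\nu=\frac{v_L}{v_R}M_N-M_DM_N^{-1}M_D^T .
\tag{2}
$$

The singular values of the first (type II) term are $|v_L/v_R|\,m_i$. The second (type I) term is a sum of three rank-one matrices with norms $\tilde m_i=\theta_i^2m_i$, where $\theta_i$ is the total mixing of $N_i$ with the active neutrinos.

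## A Bound on Diluted Warm Dark Matter

### Assumptions

We work in the thermal scenario of [5–8], specified as follows.

1. The universe contains an equilibrium Standard Model (SM) plasma and the $N_i$. There is no significant vacuum energy or lepton asymmetry.
2. Gauge interactions thermalise the $N_i$ and fix their abundances, which afterwards change only by decays. The new scalars are heavy and neither produce the $N_i$ nor mediate transitions among them.
3. $N_1$ is all of the DM. The Lyman-$\alpha$ forest then requires $m_1\ge5.7$ keV [12].
4. Any state that releases appreciable entropy has a lifetime $\tau\le\tau_*=0.03$ s. This corresponds to the nucleosynthesis limit $T_{\rm RH}\gtrsim4$ MeV for hadronic decays [13]. Related analyses give shorter lifetimes [14].

We quote results both with and without a further condition.

5. Each diluter has a branching ratio into $N_1$ of at most 1%. This is the large scale structure limit of [9], where it was derived for one thermal diluter.

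### Thermal freeze-out and relic abundance

The RH neutrinos decouple at [7]

$$
T_f\simeq400\text{ MeV}\left(\frac{g_*}{70}\right)^{1/6}\left(\frac{M_{W_R}}{5\text{ TeV}}\right)^{4/3},
\tag{3}
$$

an estimate we shall trust only within a factor of three. A relativistic species is left with the yield $0.4165/g_{*S}(T_f)$, where $g_{*S}\le112$ including the $N_i$ themselves.

Let $V$ be a comoving volume that contains one thermal $N_1$. At freeze-out it holds a plasma entropy of at most $112/0.4165=269$. The measured ratio $\rho_{\rm DM}/s=0.437$ eV requires the final entropy in $V$ to be at least

$$
\frac{m_1}{0.437\text{ eV}}\ge1.303\times10^4 .
\tag{4}
$$

Any $N_1$ produced in decays only raises this requirement.

**Entropy release.** Let $s(\rho)$, $T(\rho)$ and $p_{\rm eq}(\rho)$ be the equilibrium functions of the SM plasma. We need two properties of its equation of state [15]:

$$
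0\le\frac{dp_{\rm eq}}{d\rho}\le\frac13,\qquad
g_*(T)\le\bar g\,\max\left(1,\frac{T}{\bar T}\right),
\tag{5}
$$

with $\bar g=11.5$ and $\bar T=20$ MeV. The second holds because $g_*(20\text{ MeV})\simeq11.3$ and $g_*$ grows more slowly than $T$ up to 100 MeV. The bound exceeds 57 from there on, and exceeds the full SM value above 190 MeV. No details of the QCD transition enter.

Define

$$
\Sigma=V\,s(\rho),\qquad\rho=\rho_{\rm plasma}+\rho_N .
\tag{6}
$$

This is never smaller than the actual plasma entropy in $V$. Using $ds=d\rho/T$, $Ts=\rho+p_{\rm eq}$ and $\dot\rho=-3H(\rho+p)$, we obtain

$$
\dot\Sigma=\frac{3HV}{T(\rho)}\left[p_{\rm eq}(\rho)-p\right].
\tag{7}
$$

Decays do not appear in this equation, since they conserve $\rho$.

The true pressure is $p=p_{\rm eq}(\rho_{\rm plasma})+p_N$. By (5), the bracket is at most $(\rho_N-3p_N)/3$. A free particle of energy $E$ contributes $m^2/E$ to $V(\rho_N-3p_N)$, so

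$$
\dot\Sigma\le\frac HT\sum_{\text{particles in }V}\frac{m^2}{E}.
\tag{8}
$$

The contribution of the keV state $N_1$ to the sum is negligible.

To bound $H/T$, set $t=0$ at the end of freeze-out. Since $p\ge0$,

$$
\frac{d}{dt}H^{-1}=\frac32\left(1+\frac p\rho\right)\ge\frac32
\qquad\Rightarrow\qquad H\le\frac{2}{3t}.
$$

The Friedmann equation reads $H=1.66\sqrt{g_*}\,T^2/M_p$, with $T=T(\rho)$ and $M_p=1.22\times10^{19}$ GeV. Define $\bar H=1.66\sqrt{\bar g}\,\bar T^2/M_p$ and $\bar t=2/(3\bar H)=2.4$ ms. Then (5) gives $H/\bar H\le\max[(T/\bar T)^2,(T/\bar T)^{5/2}]$. Solving for $T$,

$$
\frac HT\le w(t)\equiv\frac{\bar H}{\bar T}\max\left[\left(\frac{\bar t}{t}\right)^{1/2},\left(\frac{\bar t}{t}\right)^{3/5}\right].
\tag{9}
$$

Now integrate (8) one particle at a time. The factor $(m/E)\,dt$ is the increment of the particle's proper age $\sigma$. Whatever its momentum and time of birth, $\sigma\le t$, and hence $w(t)\le w(\sigma)$. The particle survives to age $\sigma$ with probability $e^{-\sigma/\tau}$. If $\mathcal N_i$ particles of species $i$ ever populate $V$, it follows that

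$$
\boxed{\;\Sigma_f-\Sigma_0\le\sum_i\mathcal N_i\,m_i\,\varphi(\tau_i),\qquad
\varphi(\tau)=\int_0^\infty w(\sigma)\,e^{-\sigma/\tau}d\sigma .\;}
\tag{10}
$$

This holds for any number of species and any momentum distributions. It includes cascades, and does not require the relics to dominate the universe.

We need two properties of $\varphi$. First, integrate the $t^{-1/2}$ branch of (9) exactly, and drop the exponential in the excess of the other branch at $t<\bar t$. This gives

$$
\varphi(\tau)\le1.865\,\bar g^{1/4}\sqrt{\frac{\tau}{M_p}}+\frac1{3\bar T},
\qquad\varphi(\tau_*)\le227\text{ GeV}^{-1}.
\tag{11}
$$

Second, $w(t/K)\le K^{3/5}w(t)$ for $K\ge1$. Rescaling the integration variable then yields

$$
\varphi(\tau)\le(\tau/\tau_*)^{2/5}\varphi(\tau_*)\qquad\text{for }\tau\le\tau_* .
\tag{12}
$$

Little has been lost in these steps. For constant $g_*$ and slow diluters, (8) is an equality and $1/(2t)\le H\le2/(3t)$. The dilution factor for initial yields $Y_i$ is then bracketed from both sides:

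$$
\mathcal S=1+C\,g_*^{1/4}\sum_iY_im_i\sqrt{\frac{\tau_i}{M_p}},\qquad1.61\le C\le1.87 .
\tag{13}
$$

The numerical result for one species and $\mathcal S\gg1$ is $C=1.83$ [4], within 2% of our upper limit. The approximations $C=2.10$ and $1.43$ discussed in [11] lie outside the interval.

It remains to bound $\Sigma_0$. At freeze-out the $N_i$ add at most a fraction $5.25/10.75$ to the plasma energy, and $s/\rho$ decreases with $\rho$. Hence $\Sigma_0\lesssim400$.

Let $r_i$ be the number of $N_i$ per $N_1$ at freeze-out, and let $b$ be the branching ratio of $N_3\to N_2$. Define the effective masses

$$
\mu_i=m_i\,(\tau_i/\tau_*)^{2/5}.
\tag{14}
$$

Equations (4) and (10)–(12) combine into a single necessary condition,

$$
D\equiv r_3\mu_3+(r_2+b\,r_3)\mu_2\ge\frac{1.303\times10^4-400}{227}\text{ GeV}>55.6\text{ GeV}.
\tag{15}
$$

A state that outlives $\tau_*$ is dropped from $D$, by assumption 4.

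**Neutrino decays.** The lifetimes are limited by $W_R$ exchange. A convenient unit for the widths is

$$
\Gamma_0(m)=\frac{m^5}{6144\,\pi^3v_R^4}.
\tag{16}
$$

For light final states, unitarity of the mixing matrices removes all flavour dependence. Counting two charge-conjugate channels, three colours and two quark generations,

$$
\Gamma(N_i\to\ell q\bar q')\ge12\,\Gamma_0,\qquad
\Gamma(N_i\to N_1\ell\ell')=2\,\Gamma_0,\qquad
\Gamma(N_3\to N_2\ell\ell')\le2\,\Gamma_0 .
\tag{17}
$$

The two leptonic diagrams interfere, but the flavour sum of the interference vanishes because the columns of $\mathbf V^R_\ell$ are orthogonal. Decays through $M_D$ or $W_L$–$W_R$ mixing involve left-handed fermions and only add to the total width.

Thus every diluter heavy enough to neglect final-state masses obeys

$$
\Gamma_0(m_i)\,\tau_i\le\frac1n .
\tag{18}
$$

In general $n=14$ and $b\le1/8$. With assumption 5, $n=200$ and $b\le0.01$.

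For lighter diluters the least favourable flavour is the $\tau$ lepton. The width into $\tau u\bar d$ is $6F(m_\tau/m)\Gamma_0$, where

$$
F(x)=1-8x^2+8x^6-x^8-24x^4\ln x .
$$

This equals $0.27\,\Gamma_0$ at $m=2.8$ GeV. Once the quark channels are open, colour counting gives $b\le1/4$.

**Abundance of the diluters.** The window of [6, 7] uses $r_i>1$, which occurs when the DM decouples before the QCD transition and the diluters after it. We now show that (15) is inconsistent with this.

A diluter's yield cannot exceed that of a massless species. So $r_i\le r\equiv112/g_{*S}(T_f)$, with $T_f$ the lowest freeze-out temperature. By (15), some diluter has

$$
m\ge\mu>\frac{55.6\text{ GeV}}{(2+b)\,r}.
$$

Equation (14) implies $m^5\tau\ge\mu^5\tau_*$. If the width of this state exceeds $c\,\Gamma_0$, then

$$
v_R^4>\frac{c\,\mu^5\tau_*}{6144\,\pi^3}.
\tag{19}
$$

A larger $v_R$ raises $T_f$ and lowers $r$, so the argument can be repeated. Table 1 starts from the LHC limit of 5 TeV quoted in [10], and uses at most a third of the temperature in (3).

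| Input $M_{W_R}$ | $T_f>$ | $g_{*S}>$ | $b\le$ | $\mu>$ | $c$ | Output $M_{W_R}$ |
|---|---|---|---|---|---|---|
| 5 TeV | 0.1 GeV | 17 | 1 | 2.8 GeV | 0.1 | 27 TeV |
| 27 TeV | 1 GeV | 65 | 1/4 | 14 GeV | 11 | 650 TeV |
| 650 TeV | 90 GeV | 95 | 1/4 | 20 GeV | 12 | 1.0 PeV |

*Table 1. Successive lower limits, valid for any $\mathbf V^R_\ell$. The value of $c$ in the first row leaves room for hadronic uncertainties.*

The first row already excludes the TeV window. After the third, freeze-out occurs above the electroweak crossover. There $g_{*S}$ is constant and the rates are flavour universal, so $r_i\le1$.

**Mass spectrum.** Define $m_*$ by $\Gamma_0(m_*)\tau_*=1/n$, that is,

$$
v_R=\left(\frac{n\,\tau_*\,m_*^5}{6144\,\pi^3}\right)^{1/4}.
\tag{20}
$$

Table 1 gives $m_*>20$ GeV, so (18) applies to every state above $m_*$. Together with assumption 4, this means $\tau_i\le\tau_*\min[1,(m_*/m_i)^5]$. Therefore

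$$
\mu_i\le\min\left(m_i,\frac{m_*^2}{m_i}\right)\le m_* .
\tag{21}
$$

Lighter diluters store too little energy, and heavier ones release it too early. For any spectrum,

$$
D\le(2+b)\,m_* .
\tag{22}
$$

Reaching (22) requires two nearly degenerate diluters, which the see-saw formula does not always allow. Long-lived RH neutrinos have their masses tied to the light ones by the type II term [8, 10]. We now turn this observation into an inequality for normal ordering.

X-ray limits give $\tilde m_1<3\times10^{-5}$ eV [7], barring a cancellation in $N_1\to\nu\gamma$ against the $W_L$–$W_R$ amplitude. There are two cases.

*(a) Some diluter has $\tilde m_i>10^{-4}$ eV.* Below 100 GeV its width exceeds that into three neutrinos, $G_F^2\tilde m_im_i^4/(96\pi^3)$ [16]. Hence $\tau_i\le\tau_*\min[1,(m_0/m_i)^4]$, with

$$
m_0=\left(\frac{96\pi^3}{G_F^2\,\tau_*\times10^{-4}\text{ eV}}\right)^{1/4}<8.4\text{ GeV},
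$$

and so $\mu_i\le m_0$. Above 100 GeV the $\ell W$ width exceeds $0.016\,G_F\tilde m_im_i^2$ [16]. This gives $\mu_i<0.07\text{ GeV}\,(m_i/\text{GeV})^{1/5}$, which stays below $m_0$ up to $10^{10}$ GeV. Still heavier states are negligible by (21). Thus

$$
D\le m_0+(1+b)\,m_* .
\tag{23}
$$

*(b) Both have $\tilde m_i\le10^{-4}$ eV.* The type I term then has norm below $0.23$ meV. By Weyl's inequality, the light masses differ from $|v_L/v_R|\,m_i$ by no more than this. Since $m_1\ll m_3$, the lightest neutrino is nearly massless, and the other two weigh 8.7 and 50 meV. Consequently

$$
x\equiv\frac{m_2}{m_3}\le\frac{8.7+0.23}{50-0.23}<0.18 .
$$

If both masses lie on the same side of $m_*$, (21) directly gives $\mu_2+\mu_3\le(1+x)m_*$. Otherwise the numbers $m_2/m_*$ and $m_*/m_3$ are each at most one and have product $x$, so their sum is again at most $1+x$. Thus

$$
D\le(1.18+b)\,m_* .
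\tag{24}
$$

For normal ordering, at least one of (23) and (24) must hold.

**Summary and a limit on the LR scale.** Comparing (15) with (22)–(24) bounds $m_*$, and (20) converts this into Table 2.

| Assumptions | Ordering | $m_*>$ | $v_R>$ | $M_{W_R}>$ |
|---|---|---|---|---|
| 1–4 | any | 26.1 GeV | 2.5 PeV | 1.5 PeV |
| 1–4 | normal | 41.9 GeV | 4.5 PeV | 2.7 PeV |
| 1–5 | any | 27.6 GeV | 5.2 PeV | 3.1 PeV |
| 1–5 | normal | 46.7 GeV | 10.1 PeV | 6.0 PeV |

*Table 2. Lower limits for arbitrary heavy neutrino masses, mixings and Dirac couplings.*

The widths are taken at leading order, and the active neutrinos are kept in the plasma until the decays are over. Corrections to either approximation shift the limits by a few per cent. With assumption 5, the dependence on the two main inputs is approximately

$$
M_{W_R}\gtrsim
\left\{\begin{matrix}3\text{ PeV}&\text{(any ordering)}\\6\text{ PeV}&\text{(normal ordering)}\end{matrix}\right\}
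\left(\frac{m_1}{5.7\text{ keV}}\right)^{5/4}
\left(\frac{0.03\text{ s}}{\tau_*}\right)^{3/8}.
\tag{25}
$$

Extrapolating to $\tau_*\sim1$ s returns the PeV scale of [10].

To see that (25) is nearly optimal, let the type II term supply the light masses. Choose $M_D$ diagonal in the basis of $M_N$, with a vanishing $N_1$ entry, which either LR symmetry permits. Adjust the other two entries so that $\tau_2=\tau_3=\tau_*$. This takes $\tilde m_{2,3}<10^{-5}$ eV and does not disturb the oscillation data. As usual in this scenario, $M_D$ and the $W_L$–$W_R$ mixing must be tuned small to keep $N_1$ stable.

Two species with a common lifetime act as one, so the result $C=1.83$ of [4] applies, with $g_*=10.75$. It gives $\Sigma_f\simeq202\,(m_2+m_3)/\text{GeV}$. Allowing for the secondary $N_1$, the observed density at $m_1=5.7$ keV requires $m_2+m_3\simeq65$–$66$ GeV. Saturating the 1% branching ratio for $N_3$ then gives

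$$
\begin{aligned}
\text{inverted:}&\quad m_2\simeq m_3\simeq33\text{ GeV},&&M_{W_R}\simeq4.0\text{ PeV},\\
\text{normal:}&\quad m_2\simeq9.6\text{ GeV},\ \ m_3\simeq56\text{ GeV},&&M_{W_R}\simeq7.6\text{ PeV}.
\end{aligned}
\tag{26}
$$

Under assumptions 1–5, the limits in Table 2 therefore cannot be raised by more than about 30%.

**Additional constraints.** When the LR symmetry is parity, the stability of $N_1$ has a further consequence, independent of the thermal history. The lepton Yukawa matrices $Y$ and $\tilde Y$ are then Hermitian. With bidoublet vevs $v\,(\cos\beta,\ e^{i\alpha}\sin\beta)$,

$$
M_D=v\left(Y\cos\beta+\tilde Ye^{-i\alpha}\sin\beta\right),\qquad
M_\ell=v\left(Ye^{i\alpha}\sin\beta+\tilde Y\cos\beta\right).
$$

Eliminating the Yukawa matrices gives the known relation [17]

$$
M_D-M_D^\dagger=-i\epsilon\left(M_\ell-e^{i\alpha}\tan\beta\,M_D\right),\qquad\epsilon=\sin\alpha\tan2\beta .
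\tag{27}
$$

The same parameter sets the tree-level strong CP phase, $|\bar\theta|\simeq|\epsilon|\,m_t/(2m_b)$ [18].

Take the expectation value of (27) in the unit flavour vector $u$ of $N_1$, for which $|M_Du|=\theta_1m_1$. At leading order in $\epsilon$, $M_\ell$ is Hermitian with eigenvalues $\pm m_\ell$, and $|\epsilon|\,|u^\dagger M_\ell u|\le2\theta_1m_1$. Hence

$$
|\bar\theta|\lesssim\frac{m_t}{m_b}\,
\frac{\theta_1m_1}{\left|\sum_\ell\pm m_\ell\,|V^R_{\ell1}|^2\right|}.
\tag{28}
$$

Near 7 keV, X-ray data require $\sin^22\theta_1\lesssim10^{-11}$ [19], or $\theta_1m_1\lesssim0.01$ eV.

For type II solutions such as (26), $N_1$ has the flavour of the lightest active neutrino. The denominator is then at least about 0.6 GeV for inverted and 0.1 GeV for normal ordering. This gives $|\bar\theta|\lesssim10^{-9}$ and $6\times10^{-9}$, respectively. For other flavour structures the bound weakens if the denominator happens to be small.

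## Conclusions

The entropy released by decaying relics obeys the additive inequality (10), and this reduces the search for a low LR scale with thermal warm DM to an elementary optimisation. Under the stated assumptions, no choice of RH neutrino masses, mixings or Dirac couplings allows $M_{W_R}$ below 1.5 PeV. With the large scale structure constraint, the lowest possible value lies between 3 and 4 PeV for inverted ordering, and between 6 and 8 PeV for normal ordering.

The limit does not cover a reheating temperature too low to thermalise the RH neutrinos [8], a period of vacuum domination, or a lepton asymmetry large enough to relax nucleosynthesis [20]. It also does not cover a light triplet Higgs, which can act as a diluter [10] or produce additional $N_{2,3}$. Such particles can be added to (10) once their abundances are known. If a $W_R$ is found at a collider, either $N_1$ is not the DM or the early universe departed from the minimal thermal history.
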